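# A short proof that the vector spectral distance is a precompact metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-T. Wu proved that the vector spectral distance, defined by the eigenfields of the connection Laplacian, separates isometry classes of closed Riemannian manifolds. He also proved that it is precompact under bounds on dimension, Ricci curvature and diameter. We give a short proof of both statements. It uses only basic elliptic theory, the scalar maximum principle and Bochner's formula. No heat kernel estimate, asymptotic expansion or geometric comparison theorem is quoted.

## 1. Introduction

### The theorem

All manifolds are smooth, closed, connected and of positive dimension. On $(M,g)$, let $\mu$ be the volume measure normalized to have mass one. Write $\Delta=\operatorname{tr}\nabla^2$, both on functions and on vector fields.

An *eigenbasis* is an orthonormal basis $a=(X_n)_{n\ge1}$ of $L^2(TM,\mu)$ with
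$$\Delta X_n=-\lambda_nX_n,\qquad 0\le\lambda_1\le\lambda_2\le\cdots .$$
Let $\mathcal B(M)$ be the set of eigenbases. Fix $t>0$ throughout, and put
$$Y_n=e^{-\lambda_nt/2}X_n,\qquad V^a(x)=\big(\langle Y_n(x),Y_m(x)\rangle\big)_{n,m\ge1}.$$
This is the vector diffusion map of Singer and Wu [SW], normalized as in [Wu]. The factor $\operatorname{Vol}(M)$ in [Wu] is absorbed by our choice of $\mu$.

We will see that $V^a(M)$ is a compact subset of $\ell^2=\ell^2(\mathbb N^2)$. Let $H$ be the Hausdorff distance between such subsets. The *vector spectral distance* is
$$d_t(M,M')=\max\Big\{\sup_a\inf_{a'}H\big(V^a(M),V^{a'}(M')\big),\ \sup_{a'}\inf_aH\big(V^a(M),V^{a'}(M')\big)\Big\},$$
where $a\in\mathcal B(M)$ and $a'\in\mathcal B(M')$.

Let $\mathcal M_{d,k,D}$ be the set of isometry classes of $d$-manifolds with $\operatorname{Ric}\ge(d-1)kg$ and diameter at most $D$.

**Theorem** ([Wu, Theorems 4.6 and 5.1]). *For every $t>0$:*

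*(a) $d_t$ is a metric on isometry classes. In particular, $d_t(M,M')=0$ if and only if $M$ and $M'$ are isometric.*

*(b) $(\mathcal M_{d,k,D},d_t)$ is precompact, that is, totally bounded.*

### Previous proofs

Bérard, Besson and Gallot [BBG] proved the analogous theorem for eigenfunctions. For nondegeneracy they use charts made of eigenfunctions and then the principal symbol of the Laplacian. Inahama [I] recently extended that argument to sub-Riemannian manifolds. Honda [H] gave a different scalar proof, valid on RCD spaces, which uses the heat flow on measures and Varadhan's asymptotics.

For the vector distance, the only proof I know is Wu's; see also the survey [T].

- For (a), Wu uses the embedding theorem and small-time expansion of [SW], a quantitative estimate for changes of eigenbasis, and the implicit function theorem. He then compares the singular values of the differential of the resulting map, by differentiating specially chosen vector fields up to order four.
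- For (b), he quotes Kato's heat kernel inequality and an isoperimetric comparison with the heat kernel of a sphere. He derives polynomial eigenvalue bounds and weighted double-sum estimates, and applies Rellich's theorem.

### What is new

The contribution is the proof, which replaces those ingredients by two short arguments.

1. **Rigidity (Section 2).** Equal images give a correspondence of vector fields that preserves pointwise lengths and commutes with $\Delta$ and with multiplication by functions. The metric is then read off from the identity $\Delta(u^2Z)=2|du|^2Z$, valid where $u=0$. No charts or estimates are needed.
2. **Compactness (Sections 3 and 4).** One crude bound at a single time shows that the $N\times N$ corner of $V^a(x)$ approximates it to within $O(N^{-1/2})$, uniformly on $\mathcal M_{d,k,D}$. This gives both continuity in $a$ and precompactness. We prove the bound directly for vector fields.

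Several ideas are borrowed. The overall plan and the use of the principal symbol come from [BBG], and the injectivity of $V^a$ is in [SW]. Step 2 below is a version for measures of [Wu, Lemma 4.4]. As in [H], it comes before any smoothness is known. Obtaining smoothness from intertwined Laplacians appears in [ABE]. Section 3 applies F.-Y. Wang's proof of his Harnack inequality [Wa] to vector fields, and includes the usual proof of Bakry's gradient estimate (see [BGL]). All of these steps are proved in full below.

### Background

Besides Bochner's formula,
$$\tfrac12\Delta|\nabla h|^2=|\nabla^2h|^2+\langle\nabla\Delta h,\nabla h\rangle+\operatorname{Ric}(\nabla h,\nabla h),$$
we use two textbook facts about a fixed closed manifold. Neither involves a uniform constant.

**(E) Eigenfield expansions** [G, Chapter 1]. Eigenbases exist and consist of smooth fields, and $\lambda_n\to\infty$. An $L^2$ field $\sum c_nX_n$ is smooth if and only if $\sum\lambda_n^{2j}c_n^2<\infty$ for all $j\geq 1$. In that case the series converges in $C^\infty$. In particular, the span of the $X_n$ is uniformly dense in the continuous vector fields.

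**(H) The scalar heat equation** [C, Chapter VI]. The semigroup $P_r=e^{r\Delta}$ on continuous functions preserves positivity, constants and $\mu$-integrals. For smooth $h$, the function $P_rh$ is smooth on $[0,\infty)\times M$, and $\partial_rP_rh=\Delta P_rh=P_r\Delta h$. If $w$ is smooth and $(\Delta-\partial_r)w\ge0$, then $w(r,\cdot)\le P_r\big(w(0,\cdot)\big)$.

## 2. One image determines the manifold

**Proposition 1.** *If $V^a(M)=V^{a'}(M')$ for some eigenbases $a$ and $a'$, then $M$ and $M'$ are isometric.*

*Proof.* **Step 1: the topologies agree.** For finite sums we have
$$\Big|\sum c_nY_n(x)\Big|^2=\sum c_nc_mV^a(x)_{nm}.$$
So if $V^a(x)=V^a(y)$, density gives $|Z(x)|=|Z(y)|$ for every continuous field $Z$. This forces $x=y$.

Thus $V^a$ is injective. It is continuous for the topology of entrywise convergence, and $M$ is compact, so it is a homeomorphism onto its image. The same holds for $V^{a'}$. We use $(V^{a'})^{-1}\circ V^a$ to identify $M$ with $M'$, for now only as topological spaces. Then, as functions,
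$$\langle Y_n,Y_m\rangle=\langle Y'_n,Y'_m\rangle\qquad\text{for all }n,m.\tag{1}$$

**Step 2: the eigenvalues agree.** Put $\rho_n=e^{(\lambda_n-\lambda_n')t}$. By (1) and orthonormality,
$$\int\langle Y_n,Y_m\rangle\,d\mu'=e^{-\lambda'_nt}\delta_{nm}=\rho_n\int\langle Y_n,Y_m\rangle\,d\mu .$$
By density, the two outer terms remain equal when $Y_m$ is replaced by any continuous field on $M$. Take the field $\varphi Y_n$, with $\varphi$ an arbitrary continuous function. This gives $|Y_n|^2\mu'=\rho_n|Y_n|^2\mu$, so
$$\mu'=\rho_n\mu\quad\text{on the nonempty open set }U_n=\{Y_n\ne0\}.$$

The sets $U_n$ cover $M$, again by density. If $U_n$ meets $U_m$, the intersection has positive $\mu$-measure, so $\rho_n=\rho_m$. Since $M$ is connected, all the $\rho_n$ are equal. Since both measures have mass one, the common value is $1$. Hence $\lambda_n=\lambda_n'$, and (1) becomes $\langle X_n,X_m\rangle=\langle X_n',X_m'\rangle$.

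**Step 3: the metrics agree.** By (E) and Step 2, the map
$$Z=\sum c_nX_n\ \longmapsto\ Z'=\sum c_nX_n'$$
is a bijection from the smooth fields on $M$ to the smooth fields on $M'$, and
$$\langle Z',W'\rangle=\langle Z,W\rangle\ \text{ pointwise},\qquad(\Delta Z)'=\Delta'Z'.\tag{2}$$
Let $u\in C^\infty(M)$. For every smooth field $W$ we have $\langle(uZ)',W'\rangle=u\langle Z,W\rangle=\langle uZ',W'\rangle$. Therefore
$$(uZ)'=uZ'.\tag{3}$$

Fix a point $p$ and a smooth field $Z$ with $|Z(p)|=1$. Near $p$ we have $u=\langle(uZ)',Z'\rangle/|Z'|^2$. As $p$ is arbitrary, $u$ is smooth on $M'$. By symmetry, $M$ and $M'$ have the same smooth functions, so our identification is a diffeomorphism.

Now suppose that $u(p)=0$. Then $u^2$ and its gradient vanish at $p$, and the Leibniz rule gives $\Delta(u^2Z)(p)=2|du_p|_g^2\,Z(p)$. The same formula holds on $M'$. By (2) and (3),
$$2|du_p|_g^2=|\Delta(u^2Z)|(p)=|\Delta'(u^2Z')|(p)=2|du_p|_{g'}^2 .$$
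Every covector at $p$ has the form $du_p$ for such a $u$. Hence $g=g'$. ∎

## 3. One uniform bound

**Proposition 2.** *Suppose $\dim M=d$, $\operatorname{diam}M\le D$ and $\operatorname{Ric}\ge-Kg$ with $K\ge0$. Then for every eigenbasis, every $x\in M$ and every $s>0$,*
$$\sum_ne^{-2s\lambda_n}|X_n(x)|^2\le d\cdot A,\qquad\text{where } A=\exp\frac{D^2e^{2Ks}}{2s}.$$

*Proof.* **Step 1: the gradient estimate.** We first show that for smooth $h$,
$$|\nabla P_rh|\le e^{Kr}P_r|\nabla h|.\tag{4}$$
Put $W=e^{-Kr}\nabla P_rh$ and $w=(|W|^2+\varepsilon)^{1/2}$ with $\varepsilon>0$. By Bochner's formula,
$$w(\Delta-\partial_r)w+|\nabla w|^2=\tfrac12(\Delta-\partial_r)|W|^2=|\nabla W|^2+\operatorname{Ric}(W,W)+K|W|^2\ge|\nabla W|^2 .$$
Cauchy–Schwarz gives $|\nabla w|\le|\nabla W|$, so $(\Delta-\partial_r)w\ge0$. Apply (H) and let $\varepsilon\to0$ to obtain (4).

**Step 2: interpolation along a geodesic.** Let $Z=\sum_{n\le N}c_nX_n$, and for $0\le r\le s$ put
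$$Z_r=\sum_{n\le N}e^{-(s-r)\lambda_n}c_nX_n .$$
Then $Z_s=Z$ and $\partial_rZ_r=-\Delta Z_r$. Hence $(\Delta+\partial_r)|Z_r|^2=2|\nabla Z_r|^2$.

Given $y\in M$, choose a geodesic $\gamma:[0,s]\to M$ from $x$ to $y$ with speed at most $D/s$. Set
$$\psi(r)=P_r(|Z_r|^2)(\gamma(r)),\qquad b=e^{Ks}D/s.$$
We use (4) and the inequality $\big|\nabla|Z_r|^2\big|\le2|Z_r||\nabla Z_r|$. With all functions evaluated at $\gamma(r)$,
$$\begin{aligned}
\dot\psi(r)&=2P_r(|\nabla Z_r|^2)+\big\langle\nabla P_r(|Z_r|^2),\dot\gamma\big\rangle\\
&\ge P_r\big(2|\nabla Z_r|^2-2b\,|Z_r||\nabla Z_r|\big)\ \ge\ -\tfrac{b^2}{2}\,\psi(r),
\end{aligned}$$
where the last step completes the square. Since $e^{b^2s/2}=A$, it follows that $\psi(0)\le A\psi(s)$. In other words, $|Z_0(x)|^2\le A\,P_s(|Z|^2)(y)$. Integrating in $y$ gives
$$\Big|\sum_{n\le N}e^{-s\lambda_n}c_nX_n(x)\Big|^2\le A\sum_{n\le N}c_n^2.\tag{5}$$

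**Step 3: choice of coefficients.** For a unit vector $v\in T_xM$, take $c_n=e^{-s\lambda_n}\langle X_n(x),v\rangle$. The vector on the left of (5) has component $\sum_{n\le N}c_n^2$ along $v$. So (5) gives $\sum_{n\le N}c_n^2\le A$. Sum over $v$ in an orthonormal basis of $T_xM$ and let $N\to\infty$. ∎

## 4. Proof of the theorem

**Uniform truncation.** Let $M\in\mathcal M_{d,k,D}$. Proposition 2, with $K=(d-1)\max(-k,0)$ and $s=t/4$, gives
$$\sum_ne^{-\lambda_nt/2}|X_n(x)|^2\le C:=d\exp\big(2D^2e^{Kt/2}/t\big).$$
Integrating over $M$, and using that $(\lambda_n)$ is nondecreasing, we get $Ne^{-\lambda_Nt/2}\le C$. Consequently
$$\sum_n|Y_n(x)|^2\le C,\qquad\sum_{n>N}|Y_n(x)|^2\le e^{-\lambda_Nt/2}\,C\le\frac{C^2}{N}.$$
Let $\pi_N$ be the projection of $\ell^2$ onto the entries with $n,m\le N$. Since $|\langle Y_n,Y_m\rangle|\le|Y_n||Y_m|$, we conclude that
$$\|V^a(x)\|\le C,\qquad\|V^a(x)-\pi_NV^a(x)\|^2\le\frac{2C^3}{N}\tag{6}$$
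for all $M\in\mathcal M_{d,k,D}$, $a\in\mathcal B(M)$, $x\in M$ and $N\ge1$.

**Proof of (a).** Every $M$ lies in some $\mathcal M_{d,k,D}$, so (6) applies to it. The space $\mathcal B(M)$ is a product of orthogonal groups, one for each eigenspace, and so is compact. Each entry of $V^a(x)$ is continuous in $(a,x)$. By (6), the map $(a,x)\mapsto V^a(x)\in\ell^2$ is a uniform limit of continuous maps. It is therefore continuous on the compact space $\mathcal B(M)\times M$.

It follows that $V^a(M)$ is compact and depends continuously on $a$ for the metric $H$. So the family
$$\mathcal V(M)=\{V^a(M):a\in\mathcal B(M)\}$$
is $H$-compact. It depends only on the isometry class of $M$.

By definition, $d_t(M,M')$ is the Hausdorff distance, formed from $H$, between the compact families $\mathcal V(M)$ and $\mathcal V(M')$. Hence it is finite and symmetric, satisfies the triangle inequality, and vanishes exactly when $\mathcal V(M)=\mathcal V(M')$. In that case $M$ and $M'$ are isometric by Proposition 1.

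**Proof of (b).** Let $S\subset\ell^2$ be the set of all points $V^a(x)$ arising from $\mathcal M_{d,k,D}$. By (6), $S$ lies arbitrarily close to bounded subsets of finite-dimensional spaces, so it is totally bounded. Given $\varepsilon>0$, partition $S$ into finitely many cells of diameter at most $\varepsilon$.

Call the set of cells that $V^a(M)$ meets its *pattern*. Two images with the same pattern are at $H$-distance at most $\varepsilon$. So if $\mathcal V(M)$ and $\mathcal V(M')$ exhibit the same set of patterns, then $d_t(M,M')\le\varepsilon$. There are only finitely many sets of patterns. Hence $\mathcal M_{d,k,D}$ is totally bounded. ∎

## 5. Two remarks

Neither remark is needed for the proof above.

**Other bundles.** The proof applies to any Euclidean vector bundle of rank $q\ge1$ with a metric connection. The only change is that the factor $d$ in Proposition 2 becomes $q$. In Proposition 1, (2) shows that $Z(p)\mapsto Z'(p)$ is a well-defined smooth bundle isometry. It preserves the connections, because
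$$2\nabla_{\nabla u}Z=\Delta(uZ)-u\Delta Z-(\Delta u)Z .$$
So $d_t$ is a metric on isomorphism classes of triples (manifold, bundle, connection). It is precompact when the base lies in $\mathcal M_{d,k,D}$ and the rank is bounded, with no assumption on the curvature of the bundle.

**Parallel fields.** Wu requires $(X_n)$ to be a basis of all of $L^2(TM)$, and we have followed this. His notation $0=\lambda_0<\lambda_1$ could also be read as omitting the space $\mathcal P$ of parallel fields. The theorem holds on that reading too. Sections 3 and 4 are unchanged. In Section 2 the span of the $X_n$ is now dense in the continuous fields of $\mathcal P^\perp$, and the steps change as follows.

1. Parallel fields have constant inner products. So if $Q$ is the projection of $Z$ to $\mathcal P$, and $\chi$ is any bump function with $\int\chi\,d\mu=1$, then $Z-\chi Q\in\mathcal P^\perp$. Fields in $\mathcal P^\perp$ can thus be prescribed freely near any two points. This gives Step 1 and shows that the $U_n$ cover $M$.
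2. Density now gives $Y_n(\mu'-\rho_n\mu)=Q_n\mu$ for some $Q_n\in\mathcal P$. Pairing with $Y_n$, for each $n$, shows that $\mu'=\rho\mu$ for a continuous function $\rho$. Pairing with $Q_n$ then gives $(\rho-\rho_n)\langle Y_n,Q_n\rangle=|Q_n|^2$. The right side is constant, while $\langle Y_n,Q_n\rangle$ has mean zero and so vanishes somewhere. Hence $Q_n=0$, and Step 2 continues as before.
3. The identities (2) hold for smooth fields in $\mathcal P^\perp$. Choose such fields $Z,Z_1,Z_2$ with $|Z(p)|=1$ and $Z_j=u^jZ$ near $p$. Expanding the squares gives $|Z_j'-u^jZ'|^2=|Z_j-u^jZ|^2=0$ near $p$. This local form of (3) is all that Step 3 uses.
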